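\documentclass[11pt,fleqn,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LP}{\mathrm{LP}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Directed Spanners without Linear Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dinitz and Krauthgamer proved that the directed $k$-spanner problem can be
approximated within $O((n\ln n)^{2/3})$, for every $k\ge 1$ and arbitrary
edge-lengths. Their algorithm rounds an exponential-size linear program,
which it solves by the ellipsoid method together with an approximation scheme
for restricted shortest paths. We give a short elementary proof of their
theorem. Our algorithm is a deterministic greedy loop whose only subroutine
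is ordinary shortest paths.

The linear program is replaced by one observation. If a demand is not yet
satisfied, then buying \emph{all} the edges on its low-stretch paths buys at
least one new edge of the optimal spanner. The number of such purchases is
therefore at most the optimum.
\end{abstract}

\section{Introduction}

We revisit the first sublinear approximation for directed spanners with
arbitrary edge-lengths, due to Dinitz and Krauthgamer~\cite{DK11}, and show
that it follows from a direct counting argument. After defining the problem,
we state the result and compare its proof with the earlier ones.

\subsection{Spanner Problems}\label{sec:defs}

Let $G=(V,E)$ be a directed graph on $n\ge 2$ vertices with nonnegative
edge-lengths.\footnote{We do not need $G$ to be strongly connected. We assume
that it has no loops or parallel edges, since loops are useless and only a
shortest edge in each parallel class matters.}
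We identify a spanning subgraph with its edge set $H\subseteq E$, and write
$d_H$ for its shortest-path distance. Given $k\ge 1$, which may depend on
$n$, we call $H$ a \emph{$k$-spanner}~\cite{PS89} if
\begin{equation}\label{eq:stretch}
  d_H(u,v)\le k\cdot d_G(u,v)
\end{equation}
for all $u,v\in V$. The \emph{directed $k$-spanner problem} asks for a
$k$-spanner with as few edges as possible. We denote this minimum by $\OPT$.

A \emph{stretch-$k$ path} for an edge $(u,v)\in E$ is a path from $u$ to $v$
of length at most $k\cdot d_G(u,v)$, and $H$ \emph{settles} $(u,v)$ if it
contains such a path. A subgraph that settles every edge is a $k$-spanner:
to get \eqref{eq:stretch}, replace each edge of a shortest path in $G$ by a
stretch-$k$ path in $H$.

\subsection{Results}

\paragraph{General stretch $\mathbf{k}$.}
The main theorem of \cite{DK11} (Theorem~3.3 in the arXiv version) gives a
randomized polynomial-time algorithm that, with high probability, finds a
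$k$-spanner with $O((n\ln n)^{2/3})\cdot\OPT$ edges. We obtain the same
guarantee deterministically, again for all $k\ge1$ and arbitrary edge-lengths
(Theorem~\ref{thm:main}). The proof is self-contained and fits on a page.

The proof in \cite{DK11} starts from a linear programming (LP) relaxation
with a variable for every stretch-$k$ path. To solve it, one passes to the
dual, runs the ellipsoid method with an approximate separation oracle
supplied by an FPTAS for Restricted Shortest Path~\cite{Has92,LR01}, and
recovers an approximate primal solution. This solution is then rounded. Our
proof has none of these steps.

The ratio was later improved to $O(\sqrt n\log n)$ by Bhattacharyya and
Makarychev~\cite{BM10} and by Berman, Bhattacharyya, Makarychev,
Raskhodnikova, and Yaroslavtsev~\cite{BBMRY13}. We do not match this bound.
Those proofs also imply the theorem of \cite{DK11}, but they still rely on an
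exponential-size LP and the ellipsoid method, and they analyze a randomized
rounding by a union bound over arborescences. The algorithm of Berman,
Raskhodnikova, and Ruan~\cite{BRR10} uses no LP, but it is limited to unit
lengths and its ratio is sublinear only for small $k$ (see
Table~\ref{tab:results}). B\"okler, Chimani, and Jasper~\cite{BCJ25} give
simple algorithms for a more general spanner problem, with ratios $|E|$ and
(for polynomially bounded integer lengths) $O(n\log n)$. As far as we know,
every previous sublinear approximation that covers all $k$ solves an LP.

\paragraph{Integrality gap.}
The analysis in \cite{DK11} also bounds the integrality gap of their
relaxation. Our argument yields this bound as well
(Section~\ref{sec:gap}, which is not needed for Theorem~\ref{thm:main}).

\begin{table}[t]
\begin{center}
\begin{tabular}{|l||l|l|c|}
\multicolumn{4}{l}{\bf Directed $k$-Spanner with general $k$}\\
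\hline
Source & Approximation & Edge-lengths & Solves an LP\\
\hline\hline
\cite{BRR10} & $O(k\,n^{1-1/\lceil k/2\rceil}\log n)$ & unit & no\\ \hline
\cite{DK11} & $O((n\log n)^{2/3})$ & arbitrary & yes\\ \hline
\cite{BM10,BBMRY13} & $O(\sqrt n\log n)$ & arbitrary & yes\\ \hline
Theorem~\ref{thm:main} & $O((n\log n)^{2/3})$ & arbitrary & no\\ \hline
\end{tabular}
\end{center}
\caption{Our algorithm and the closest earlier ones}
\label{tab:results}
\end{table}

\subsection{Techniques}

We keep the idea of \cite{DK11} of classifying each edge by the number of
vertices on its stretch-$k$ paths. When this number exceeds a threshold $t$,
we settle the edge by shortest-path arborescences, as in \cite{DK11} and,
before that, Bhattacharyya, Grigorescu, Jung, Raskhodnikova, and
Woodruff~\cite{BGJRW09}. We choose their roots by the standard greedy
hitting-set rule~\cite{Joh74,Lov75} instead of at random.

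The new part concerns the remaining edges, for which the LP was needed. The
difficulty is that many of them may be settled by a few shared edges of the
optimal spanner, so buying an arbitrary path for each can be very wasteful.
The LP serves to decide which paths to buy. We avoid the decision by buying
all the stretch-$k$ paths of one unsettled edge at a time. This costs at most
$t^2$ edges, and it completes the path used by the optimal spanner, whichever
path that is. We charge the purchase to an edge of that path which was
missing until now.

This charging is the classical argument behind the maximal-matching
approximation for Vertex Cover and its extension to Hitting Set with small
sets (see Bar-Yehuda and Even~\cite{BE81}). Our contribution is to notice
that it can replace the whole LP part of \cite{DK11}, even though a demand
here needs an entire path rather than a single element. A parameterized
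counterpart appears in recent work of B\"achler, Chimani, and
Jasper~\cite{BCJ26}, who solve undirected spanner problems exactly in time
$t^{2\mu}\cdot\mathrm{poly}(n)$ when every demand has at most $t$ vertices on
its low-stretch paths and the solution has at most $\mu$ nontrivial edges.

\subsection{Concluding Remarks and Future Work}

Our ratio balances two terms, $t^2$ and $(n/t)\ln n$. The randomized rounding
of \cite{BM10,BBMRY13} reduces the first to $O(t\log n)$, and it would be
interesting to achieve this by an argument as elementary as the one below.
We do not treat the separate results of \cite{DK11} on stretch $2$ and $3$,
on fault tolerance, or on lower bounds for the integrality gap.

\section{Approximation for Directed $k$-Spanner}\label{sec:main}

For every edge $(u,v)\in E$, let
\[
  N_{u,v}=\{w\in V:\ d_G(u,w)+d_G(w,v)\le k\cdot d_G(u,v)\},
\]
and let $E_{u,v}$ be the set of edges of $G$ with both endpoints in
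$N_{u,v}$. Every vertex of a stretch-$k$ path for $(u,v)$ is in $N_{u,v}$, so
every such path is contained in $E_{u,v}$. Algorithm~\ref{alg:greedy} grows a
subgraph $H$ using two kinds of steps.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
\caption{Greedy Algorithm for Directed $k$-Spanner}
\label{alg:greedy}
$t\leftarrow\lceil (n\ln n)^{1/3}\rceil$, \ $H\leftarrow\emptyset$\;
\While{the set $U$ of edges not settled by $H$ is nonempty}{
  \eIf{some $(u,v)\in U$ has $|N_{u,v}|\le t$}{
    (\emph{local step}) pick one such edge $(u,v)$ and add all of $E_{u,v}$
    to $H$\;
  }{
    (\emph{hub step}) pick a vertex $w$ that lies in $N_{u,v}$ for the most
    edges $(u,v)\in U$, and add to $H$ a shortest-path in-arborescence and a
    shortest-path out-arborescence of $G$ rooted at $w$\;
  }
}
Output $H$\;
\end{algorithm}
\medskip

Fix a $k$-spanner $H^*$ with $\OPT$ edges. We count the two kinds of steps
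separately, starting with the lemma that takes the place of the LP.

\begin{lemma}\label{lem:local}
Algorithm~\ref{alg:greedy} makes at most $\OPT$ local steps.
\end{lemma}
\begin{proof}
Consider a local step for $(u,v)$, and let $P\subseteq H^*$ be a stretch-$k$
path for $(u,v)$. Before the step $P\not\subseteq H$, because $(u,v)$ is
unsettled. After the step $P\subseteq E_{u,v}\subseteq H$. So every local
step increases $|H\cap H^*|$, which never decreases and is at most $\OPT$.
\end{proof}

Hub steps are few for a different reason: each one settles many edges.

\begin{lemma}\label{lem:hub}
Algorithm~\ref{alg:greedy} makes at most $2t^2$ hub steps.
\end{lemma}
\begin{proof}
In a hub step every $(u,v)\in U$ has $|N_{u,v}|>t$, so by averaging
$w\in N_{u,v}$ for at least $t|U|/n$ of these edges. The step settles each
such edge, since afterwards
\[
  d_H(u,v)\le d_G(u,w)+d_G(w,v)\le k\cdot d_G(u,v).
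\]
Thus a hub step multiplies $|U|$ by at most $1-t/n\le e^{-t/n}$. Initially
$|U|<n^2$, and no step enlarges $U$. After $2t^2$ hub steps we therefore have
$|U|<n^2e^{-2t^3/n}\le 1$, and the algorithm stops.
\end{proof}

\begin{theorem}\label{thm:main}
For every $k\ge1$ and every directed graph with nonnegative edge-lengths,
Algorithm~\ref{alg:greedy} runs in deterministic polynomial time and returns
a $k$-spanner with at most
\[
  5\lceil (n\ln n)^{1/3}\rceil^2\cdot\OPT=O((n\ln n)^{2/3})\cdot\OPT
\]
edges.
\end{theorem}
\begin{proof}
By the two lemmas there are at most $\OPT+2t^2=O(n^2)$ steps. Each takes
polynomial time, since the sets $N_{u,v}$ and $U$ can be read off from the
all-pairs distances in $G$ and $H$. The output settles every edge, so it is a
$k$-spanner.

A local step adds at most $t^2$ edges. A hub step adds at most $2\cdot\OPT$
edges. Indeed, the out-arborescence has one edge entering each vertex
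$z\ne w$ reachable from $w$, and $H^*$ also has an edge entering each such
$z$ because it preserves reachability. The in-arborescence is symmetric.
Lemmas~\ref{lem:local} and~\ref{lem:hub} now give
\[
  |H|\le \OPT\cdot t^2+2t^2\cdot 2\cdot\OPT=5t^2\cdot\OPT. \qedhere
\]
\end{proof}

\subsection{Integrality Gap}\label{sec:gap}

The relaxation of \cite{DK11} minimizes $\sum_{e\in E}x_e$ over all
capacities $x\ge0$ with the following property: for each $(u,v)\in E$
separately, one unit of flow can be routed on the stretch-$k$ paths for
$(u,v)$ within these capacities. Let $\LP$ denote its optimal value. Although
Algorithm~\ref{alg:greedy} never looks at this relaxation, its guarantee
holds against it.

\begin{theorem}\label{thm:gap}
The output of Algorithm~\ref{alg:greedy} has at most $5t^2\cdot\LP$ edges. In
particular, the integrality gap of the relaxation is $O((n\ln n)^{2/3})$.
\end{theorem}
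\begin{proof}
Call $B\subseteq E$ a \emph{cut} for $(u,v)\in E$ if it meets every
stretch-$k$ path for $(u,v)$. A unit of flow must cross $B$, so
$\sum_{e\in B}x_e\ge1$ for every feasible $x$. Hence any family of pairwise
disjoint cuts has at most $\LP$ members.

The set $E_{u,v}\setminus H$ of edges newly added in a local step is a cut
for $(u,v)$, because every stretch-$k$ path lies in $E_{u,v}$ and none lies
in $H$. These sets are disjoint for different steps, so there are at most
$\LP$ local steps. Next, for each edge $(y,z)$ of an out-arborescence, the
edges of $G$ entering $z$ form a cut for $(y,z)$. These cuts are disjoint
because the heads $z$ are distinct, so the arborescence has at most $\LP$
edges. The same holds for in-arborescences by symmetry. Together with
Lemma~\ref{lem:hub}, this gives
$|H|\le\LP\cdot t^2+2t^2\cdot2\cdot\LP=5t^2\cdot\LP$.
\end{proof}

\end{document}
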